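\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\em #1:}\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf A single quartic potential for coherent energy cascades\\ in disordered resonant Hamiltonians}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Biasi, Cownden, Evnin and Iturbe Jabaloyes recently found resonant Hamiltonian systems that sustain phase-coherent energy cascades although all but a vanishing fraction of their couplings are random. The cascades come in three types, and the original proof analyzes a different effective potential for each.

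Here, we give a short proof that treats the three types together. The number of particles outside the lowest mode always moves in one explicit quartic potential, obtained by evaluating a single sum in two ways. Both the existence of cascades and their duration can be read off from this polynomial near one point. The argument also determines exactly which systems admit cascades, and identifies two borderline motions that must be added to the original classification.
\end{quote}

\section{Introduction}

A nonlinear wave system can send energy to arbitrarily high modes while the phases of those modes stay aligned. Such coherent cascades can be described exactly in certain resonant Hamiltonian systems
\begin{equation}
i\dot\alpha_n=\sum_{m=0}^\infty\ \sum_{k+j=n+m}C_{nmkj}\,\bar\alpha_m\alpha_k\alpha_j,
\qquad C_{nmkj}=C_{mnkj}=C_{nmjk}=C_{kjnm}\in\mathbb R,
\label{eq:res}
\end{equation}
where all indices are nonnegative. The transfer is detected through the energy spectrum and the Sobolev norms,
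\[
E_n=n|\alpha_n|^2,\qquad H^s=\Big(\sum_{n\ge0}(n+1)^{2s}|\alpha_n|^2\Big)^{1/2}.
\]

The basic tool is a three-dimensional invariant manifold that goes back to the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG}. Deformations of that equation have unbounded Sobolev norms on this manifold \cite{Xu,BE}, and weighted versions of the manifold carry finite-time blow-up \cite{Biasi,BG}. Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI} constructed a large family of systems with such a manifold, showed that almost all of their couplings may be random, and classified the cascades. Our aim is to give a simpler, self-contained proof of that result, which consists of Propositions 2.1, 3.1 and 4.1 and Section 5 of \cite{BCEI}.

We first recall the family. With $\alpha_n=\sqrt{F_n}\,a_n$ and $S_{nmkj}=\sqrt{F_nF_mF_kF_j}\,C_{nmkj}$, equation \eqref{eq:res} becomes
\begin{equation}
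iF_n\dot a_n=\sum_{m=0}^\infty\ \sum_{k+j=n+m}S_{nmkj}\,\bar a_ma_ka_j,
\label{eq:S}
\end{equation}
which makes sense for real weights $F_n$ of any sign. Fix seven real constants $\mu_0,\mu_1,\mu_2$, $\beta_0,\beta_1,\beta_2$, $S_{0000}$, and put
\[
Q_{nm}=\mu_2nm+\mu_1(n+m)+\mu_0,\qquad R_{nm}=\beta_2nm+\beta_1(n+m)+\beta_0 .
\]
The family is defined by $F_0=1$, $F_1\ne0$, the index symmetries in \eqref{eq:res}, and
\begin{align}
(n-1)F_n&=\sum_{k=1}^{n-1}Q_{k,n-k}F_kF_{n-k} &&(n\ge2),\label{eq:rec}\\
S_{nm0(n+m)}&=Q_{nm}F_nF_m &&(n\ge1,\ m\ge0),\label{eq:zero}\\
\sum_{k=1}^{n+m-1}S_{nmk(n+m-k)}&=R_{nm}F_nF_m &&(n,m\ge1).\label{eq:rows}
\end{align}
Let $x_c$ be the radius of convergence of $F(x)=\sum_{n\ge1}F_nx^n$. The manifold is
\begin{equation}
a_0=b,\qquad a_{n\ge1}=c\,p^{n-1},\qquad b,c,p\in\mathbb C,\quad x:=|p|^2<x_c.
\label{eq:man}
\end{equation}
As in \cite{BCEI}, invariance means that every point of \eqref{eq:man} launches a solution of \eqref{eq:S} of the same form. The finite inner sum in \eqref{eq:S} is always taken first.

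Cascades are studied for $F_1>0$ and parameters in the domain
\[
\mathcal D:\qquad \mu_2\ge0,\qquad B:=\mu_1+\mu_2\ge0,\qquad A:=\mu_0+2\mu_1+\mu_2>0 .
\]
There we normalize $F_1=1$, since the change $F_n\to\lambda^nF_n$ at fixed $C_{nmkj}$ preserves \eqref{eq:rec}--\eqref{eq:rows} and only rescales $c$ and $p$. The domain splits into Type I ($\mu_2=\mu_1=0<\mu_0$), Type II ($\mu_2=0<\mu_1$) and Type III ($\mu_2>0$).

\subsection{Strategy}

The proof in \cite{BCEI} follows $x(t)$ for Type I and, as in \cite{BG}, $F(x(t))$ for the other types. This produces two different quartic potentials and, for Type III, a nonpolynomial one. Cascades are then exhibited for particular parameter values, the Type III example being quoted from \cite{BG}.

We follow instead the number of particles outside the lowest mode. Set
\[
M=\sum_{n\ge1}F_n|a_n|^2,\qquad N=|a_0|^2+M,\qquad E=\sum_{n\ge1}nF_n|a_n|^2,
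\]
and let $\Ham=\frac12\sum_{n+m=k+j}S_{nmkj}\bar a_n\bar a_ma_ka_j$ be the Hamiltonian. The quantities $N$, $E$, $\Ham$ are conserved. {\em For all three types, the motion on the manifold satisfies}
\begin{equation}
\dot M^2+V(M)=0,\qquad V(M)=\big(\Ham-h(M)\big)^2-4(N-M)(E-M)\,q(M),
\label{eq:V}
\end{equation}
where $q$ and $h$ are polynomials of degree at most two:
\begin{align*}
q(M)&=\mu_2E^2+2\mu_1EM+\mu_0M^2,\\
h(M)&=\tfrac12S_{0000}(N-M)^2+2(N-M)(\mu_1E+\mu_0M)+\tfrac12\big(\beta_2E^2+2\beta_1EM+\beta_0M^2\big).
\end{align*}
The derivation takes a few lines and involves no generating function. A cascade turns out to be a trajectory along which $M$ descends to
\begin{equation}
M_c=r_cE,\qquad r_c=\frac{\sqrt{\mu_2}}{\sqrt A+\sqrt{\mu_2}} .
\label{eq:Mc}
\end{equation}
At this point $q$ has a double zero for Type I, a simple zero for Type II, and no zero for Type III. This accounts for the different behavior of the three types.

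Several ingredients are borrowed. Eliminating a relative phase with the Hamiltonian is the classical way to solve three-wave interactions \cite{ABDP}, and it is used in \cite{Xu,BE,Biasi,BG,BCEI}. When $F_n\equiv1$ one has $M=E(1-x)=\sqrt E\,|c|$, so for Type I our variable is equivalent to that of \cite{BCEI} and to the one used earlier by Xu \cite{Xu}. What we add is that $M$ gives the same polynomial equation throughout the family. The recursion \eqref{eq:rec} and the exponents it produces are familiar from coagulation with a bilinear kernel \cite{Spouge,vDE}. We derive the exponents by standard singularity analysis \cite{FO,FS}, whose transfer theorem is the only result we quote beyond basic analysis.

\subsection{Results}

We consider solutions on the manifold on their maximal forward interval $[0,T)$, and call a solution a {\em cascade} if $x(t)\to x_c$ as $t\to T$. The letter $K$ denotes various positive constants, and $\sim$ means that the ratio tends to one.

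\begin{theorem}\label{thm}
Assume \eqref{eq:rec}--\eqref{eq:rows}. The couplings with four nonzero indices may be random and may depend on time in any way.

\smallskip\noindent{\bf Part 1: Minimal structure.} We have $x_c>0$, and the manifold \eqref{eq:man} is invariant. The motion on it depends only on the seven constants, and has locked phases, $\arg a_n=\arg c+(n-1)\arg p$ for $n\geq1$. Among the couplings with $n+m\le L$, all but a fraction $O(1/L)$ can be chosen freely.

\smallskip\noindent{\bf Part 2: Classification.} For parameters in $\mathcal D$, a solution that is not a cascade is global and has bounded Sobolev norms. Its energy spectrum is stationary, is time-periodic, or converges to a stationary one (a separatrix). Along a cascade, $E_n/|c|^2\to e_n:=nF_nx_c^{n-1}$ for every $n\ge1$, and:
\begin{itemize}
\item {\bf Type I:} $e_n=n$, $H^s\to\infty$ exactly for $s>1/2$, and $T=\infty$.
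\item {\bf Type II:} $e_n\sim Kn^{-1/2}$, $H^s\to\infty$ exactly for $s>1/2$, and $T<\infty$.
\item {\bf Type III:} $e_n\sim Kn^{-3/2}$, $H^s\to\infty$ exactly for $s\ge3/4$, and $T<\infty$ unless $V(M_c)=V'(M_c)=0$.
\end{itemize}

\noindent{\bf Part 3: Existence.} Every system of Type II or III has finite-time cascades. For Type III they arise from an open set of data on the manifold. With $\sigma=2\mu_0-S_{0000}$ and $\eta=\beta_1+\frac12(\beta_0-S_{0000})$, a Type I system has cascades if and only if
\begin{equation}
\sigma\beta_1<\mu_0,\qquad\text{or}\qquad \sigma\beta_1=\mu_0\ \text{ and }\ \eta\beta_1<0 .
\label{eq:crit}
\end{equation}
\end{theorem}

Part 3 extends the examples of \cite{BCEI} to all parameter values. Part 2 contains two cases absent from \cite[Proposition 4.1]{BCEI}: separatrices, and Type III cascades of infinite duration. Both require a multiple zero of $V$. Both actually occur, so they cannot be removed from the statement.

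\subsection{Structure of the paper}

Section~\ref{sec:man} verifies the invariance of the manifold, and Section~\ref{sec:F} finds the threshold $r_c$ and the asymptotics of $F_n$. Section~\ref{sec:dyn} derives \eqref{eq:V} and proves Parts 2 and 3. Section~\ref{sec:count} completes Part 1 by counting the free couplings. Section~\ref{sec:ex} gives examples, including the two borderline motions, and Section~\ref{sec:disc} contains closing remarks.

\section{Reduction to the invariant manifold}\label{sec:man}

In this section the seven constants are arbitrary. On the manifold, define
\[
Y=\sum_{k,j\ge1}Q_{kj}F_kF_j\,\bar a_{k+j}a_ka_j,\qquad
\Omega_n=2Q_{n0}|b|^2+\sum_{m\ge1}F_m\bar a_m\big(2Q_{nm}\,b\,p^m+R_{nm}a_m\big).
\]
Note that $\Omega_n$ is an affine function of $n$.

\begin{proposition}\label{prop:man}
We have $x_c>0$. The sequence \eqref{eq:man} solves \eqref{eq:S} whenever
\begin{equation}
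i\dot b=\big(S_{0000}|b|^2+2\mu_1E+2\mu_0M\big)b+Y,\qquad
i\dot c=\Omega_1c,\qquad
i\dot p=(\Omega_1-\Omega_0)p+\bar bc .
\label{eq:bcp}
\end{equation}
This system is smooth on $|p|^2<x_c$, and it conserves $N$, $E$ and
\begin{equation}
\Ham=h(M)+2\Re(\bar bY).
\label{eq:H}
\end{equation}
\end{proposition}

\begin{proof}
We check convergence, then substitute the ansatz.

\step{Convergence} Choose $K$ with $|Q_{kj}|\le Kkj$ for $k,j\ge1$. By \eqref{eq:rec}, the numbers $d_n=n|F_n|$ satisfy $d_n\le2K\sum_{k=1}^{n-1}d_kd_{n-k}$ for $n\ge2$. Comparison with the Catalan recursion gives $d_n\le(8K)^{n-1}|F_1|^n$. Hence $x_c>0$, and the series in \eqref{eq:bcp} are smooth for $|p|^2<x_c$.

\step{Substitution} The $n=0$ component of \eqref{eq:S} is the equation for $b$, by \eqref{eq:zero}. For $n\ge1$, we use that $a_ka_j=c^2p^{k+j-2}$ depends only on $k+j$ when $k,j\ge1$. By \eqref{eq:rec}--\eqref{eq:rows}, the inner sum in \eqref{eq:S} has the following contributions:
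\[
\begin{array}{c|cc}
 & kj=0 & k,j\ge1\\ \hline
m=0\rule{0pt}{14pt} & 2Q_{n0}F_n|b|^2a_n & (n-1)F_n\,\bar b\,c^2p^{n-2}\\[2pt]
m\ge1 & \ 2Q_{nm}F_nF_m\,\bar a_m\,b\,p^ma_n\ & \ R_{nm}F_nF_m|a_m|^2a_n
\end{array}
\]
Their total is $F_n\big[\Omega_na_n+(n-1)\bar bc^2p^{n-2}\big]$. Since $\Omega_n=\Omega_1+(n-1)(\Omega_1-\Omega_0)$, this equals $iF_n\frac{d}{dt}(cp^{n-1})$ under \eqref{eq:bcp}. The same grouping gives \eqref{eq:H}: the terms of $\Ham$ with four, two and no zero indices are the three terms of $h$, and those with one zero index add up to $2\Re(\bar bY)$.

\step{Conservation laws} Neither \eqref{eq:bcp} nor \eqref{eq:H} depends on how \eqref{eq:rows} is satisfied. We may therefore take the couplings with nonzero indices to vanish unless $\{n,m\}=\{k,j\}$, with $S_{nmnm}=R_{nm}F_nF_m/(2-\delta_{nm})$. These are time-independent. The series for $N$, $E$, $\Ham$ and their time derivatives are then dominated, locally in time, by a multiple of $\sum_{n,m}(1+n+m)^K|F_nF_m|\rho^{n+m}$ with $\rho<x_c$. This justifies the usual computations:
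\[
\frac{d}{dt}\sum_nw_nF_n|a_n|^2=\frac12\Im\sum_{n+m=k+j}(w_n+w_m-w_k-w_j)S_{nmkj}\bar a_n\bar a_ma_ka_j=0
\]
for $w_n=1$ and $w_n=n$, and $\dot\Ham=2\Re\sum_n\dot{\bar a}_n\,iF_n\dot a_n=0$.
\end{proof}

\section{The weights $F_n$}\label{sec:F}

In this section and the next, the parameters lie in $\mathcal D$ and $F_1=1$. Since
\begin{equation}
Q_{nm}=A+B(n-1)+B(m-1)+\mu_2(n-1)(m-1),
\label{eq:Q}
\end{equation}
all $F_n$ are positive. On the manifold,
\begin{equation}
E=|c|^2F'(x),\qquad M=E\,r(x),\qquad\text{where}\quad r(x):=\frac{F(x)}{xF'(x)},\quad r(0)=1 .
\label{eq:r}
\end{equation}
The ratio $r=M/E$ is also a convenient variable for studying $F$, which is a rational function of it.

\begin{proposition}\label{prop:F}
The radius $x_c$ is finite, and $r$ is a decreasing homeomorphism from $[0,x_c)$ onto $(r_c,1]$. Moreover, $F_n\sim Kn^\gamma x_c^{-n}$ with $\gamma=0,\,-3/2,\,-5/2$ for Types I, II, III respectively.
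\end{proposition}

\begin{proof}
For Type I, \eqref{eq:rec} gives $F_n=\mu_0^{n-1}$, so $x_c=1/\mu_0$ and $r=1-\mu_0x$. We treat the other two types together. Put $\lambda_\pm=2B\pm2\sqrt{A\mu_2}$ and $F_c=1/\lambda_+$. By \eqref{eq:rec} and \eqref{eq:Q}, the function $G=xF'-F$ satisfies
\begin{equation}
G=AF^2+2BFG+\mu_2G^2 .
\label{eq:G}
\end{equation}

\step{The real axis} For $0<x<x_c$ we have $0<r<1$ and $F/G=r/(1-r)$. Dividing \eqref{eq:G} by $FG$ and completing the square gives $F=f(r)$, where
\begin{equation}
\frac1{f(r)}=\frac1{F_c}+\big(\sqrt A+\sqrt{\mu_2}\big)^2\,\frac{(r-r_c)^2}{r(1-r)} .
\label{eq:f}
\end{equation}
Thus $x\le F(x)\le F_c$, so $x_c$ is finite and the series $F$ converges absolutely on $|x|\le x_c$. As $F$ is strictly increasing, $F(x)<F_c$ for $x<x_c$. Hence $r$ never equals $r_c$, and stays in $(r_c,1]$. On that interval $f$ decreases strictly from $F_c$ to $0$, so $r=f^{-1}\circ F$ is strictly decreasing.

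\step{The circle of convergence} Solving \eqref{eq:G} for the root that vanishes at $x=0$ gives
\[
xF'=F+\frac{4AF^2}{\big(\sqrt{1-\lambda_+F}+\sqrt{1-\lambda_-F}\,\big)^2}.
\]
The right side is holomorphic for $|F|<F_c$, where both square roots have positive real part because $|\lambda_-|\le\lambda_+$. The equation therefore holds for all complex $|x|<x_c$.

Suppose $|x_0|=x_c$ and $|F(x_0)|<F_c$. Cauchy's existence theorem, applied at interior points approaching $x_0$, gives solutions on discs of a fixed radius, and so continues $F$ across $x_0$. This applies to every $x_0\ne x_c$, since $F_1,F_2>0$ implies $|F(x_0)|<F(x_c)\le F_c$. It cannot also apply to $x_c$, since the circle must contain a singularity. Hence $F(x_c)=F_c$, and $r\to r_c$ as $x\to x_c$.

\step{The singular point} The definition of $r$ reads $d\log x=r\,dF/F$, so
\[
\frac{d\log x}{dr}=\frac{rf'(r)}{f(r)} .
\]
By \eqref{eq:f}, $F_c-f$ has a simple zero at $r_c=0$ for Type II, and a double zero at $r_c\in(0,1)$ for Type III. In both cases $rf'/f$ has a simple zero at $r_c$, so $1-x/x_c$ is an analytic function of $r$ with a zero of order exactly two. Inverting, $r=r_c+K\zeta+O(\zeta^2)$ is analytic in $\zeta=\sqrt{1-x/x_c}$. This continues $xF'=f(r)/r$ to a neighborhood of $x_c$ slit along $[x_c,\infty)$, where
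\[
xF'\sim K\zeta^{-1}\quad\text{(Type II)},\qquad\qquad xF'-F_c/r_c\sim-K\zeta\quad\text{(Type III)}.
\]
We now use the transfer theorem (\cite{FO}; \cite[Corollary VI.1]{FS}): if $g=\sum g_nz^n$ is holomorphic in $\{|z|<1+\epsilon\}\setminus[1,\infty)$ and $g\sim(1-z)^{-\tau}$ as $z\to1$ there, with $\tau\notin\{0,-1,-2,\dots\}$, then $g_n\sim n^{\tau-1}/\Gamma(\tau)$. The last two steps provide such a domain for $z=x/x_c$. Taking $\tau=\pm1/2$ gives $nF_nx_c^n\sim Kn^{-1/2}$ for Type II and $nF_nx_c^n\sim Kn^{-3/2}$ for Type III.
\end{proof}

\section{Dynamics in the quartic potential}\label{sec:dyn}

The next proposition is the main simplification.

\begin{proposition}\label{prop:V}
Every solution of \eqref{eq:bcp} satisfies $\dot M^2+V(M)=0$ and $\ddot M=-\frac12V'(M)$. Conversely, let $E>0$, $N$, $\Ham$ and $M_0$ be real numbers with $M_c<M_0\le\min(N,E)$ and $V(M_0)\le0$. Then some solution with these values of $N,E,\Ham$ has $M(0)=M_0$ and $\dot M(0)=-\sqrt{-V(M_0)}$.
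\end{proposition}

\begin{proof}
The equation for $b$ gives $\dot M=-\frac{d}{dt}|b|^2=-2\Im(\bar bY)$. Together with \eqref{eq:H}, this says
\begin{equation}
2\,\bar bY=\Ham-h(M)-i\dot M .
\label{eq:bY}
\end{equation}
On the manifold, $p\,a_ka_j=c\,a_{k+j}$ for $k,j\ge1$. We use this relation to remove either $a_ka_j$ or $\bar a_{k+j}$ from the sum defining $Y$:
\begin{align*}
p\,Y&=c\sum_{k,j\ge1}Q_{kj}F_kF_j|a_{k+j}|^2=c\sum_{n\ge1}(n-1)F_n|a_n|^2=c\,(E-M),\\
\bar c\,Y&=\bar p\sum_{k,j\ge1}Q_{kj}F_kF_j|a_k|^2|a_j|^2=\bar p\,q(M).
\end{align*}
Multiplying the first line by the conjugate of the second gives
\begin{equation}
|Y|^2=(E-M)\,q(M),
\label{eq:Y}
\end{equation}
first for $cp\ne0$ and then everywhere by continuity. Since $|b|^2=N-M$, the squared modulus of \eqref{eq:bY} is \eqref{eq:V}.

Differentiating \eqref{eq:V} gives $\ddot M=-\frac12V'(M)$ at all points $(b,c,p)$ where $\Im(\bar bY)\ne0$. These points are dense, because $Y$ is independent of $b$ and nonzero for $cp\ne0$. Both sides are continuous functions of $(b,c,p)$, so the equation holds everywhere.

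For the converse, use Proposition~\ref{prop:F} to choose $p$ with $r(x)=M_0/E$, and take $|c|^2=E/F'(x)$ and $|b|^2=N-M_0$. By \eqref{eq:Y}, the numbers $2\bar bY$ and $\Ham-h(M_0)+i\sqrt{-V(M_0)}$ have the same modulus. Rotate $b$ to make them equal, and compare with \eqref{eq:bY}.
\end{proof}

\begin{proof}[Proof of Parts 2 and 3 of Theorem~\ref{thm}]
If $E=0$, then $c=0$ and $|b|$, $|p|$ are constant, so the solution is stationary. Let $E>0$, which implies $N>0$. By \eqref{eq:r} and Proposition~\ref{prop:F}, the value $M\in(M_c,E]$ continuously determines $x$, $|c|$ and the spectrum, and cascades are the solutions with $M\to M_c$. Also $|b|^2\le N$ and $|c|^2\le E$. So if $M$ stays away from $M_c$, the solution remains in a compact subset of $\{|p|^2<x_c\}$. It is then global and has bounded Sobolev norms.

\step{Possible motions} By uniqueness for $\ddot M=-\frac12V'(M)$, the function $M(t)$ is even about every zero of $\dot M$. If there are two such zeros, $M$ is constant or periodic, and stays away from $M_c$. Otherwise $M$ is eventually strictly monotone and has a limit $M_*\ge M_c$.

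If $M_*>M_c$, then $T=\infty$, and the limits of $\dot M^2$ and $\ddot M$ must vanish. Thus $V(M_*)=V'(M_*)=0$, and the spectrum converges to that of the stationary solution which Proposition~\ref{prop:V} provides for $M_0=M_*$.

If $M_*=M_c$, we have a cascade, and $T-t=\int_{M_c}^{M(t)}dM/\sqrt{-V(M)}$ for all late $t$. Since $V$ is a polynomial,
\begin{equation}
T=\infty\quad\Longleftrightarrow\quad V(M_c)=V'(M_c)=0 .
\label{eq:time}
\end{equation}
Moreover, a cascade with given values of $N,E,\Ham$ exists if and only if
\begin{equation}
N>M_c\qquad\text{and}\qquad V<0\ \text{ on some interval }(M_c,M_c+\epsilon).
\label{eq:exist}
\end{equation}
Necessity follows from $V=-\dot M^2$ and $M_c<M\le N$. For sufficiency, use Proposition~\ref{prop:V} to start slightly above $M_c$ with $\dot M<0$. Then $M$ can neither turn around nor converge to a point above $M_c$.

\step{Types I and II} Here $M_c=0$ and $V(0)=(\Ham-h(0))^2$, so a cascade requires $\Ham=h(0)$. With this value,
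\[
V(0)=0,\qquad V'(0)=-8\mu_1NE^2 .
\]
For Type II, \eqref{eq:exist} then holds for all $N,E>0$, and \eqref{eq:time} gives $T<\infty$. For Type I, \eqref{eq:time} gives $T=\infty$, and \eqref{eq:exist} is decided by the sign, for small $M>0$, of
\[
V(M)/M^2=\big[\sigma(N-M)+\beta_1(E-M)+\eta M\big]^2-4\mu_0(N-M)(E-M).
\]
The infimum of $(\sigma N+\beta_1E)^2/(4NE)$ over $N,E>0$ is $\max(\sigma\beta_1,0)$. So the value at $M=0$ is negative for some $N,E$ if $\sigma\beta_1<\mu_0$, and is always positive if $\sigma\beta_1>\mu_0$. If $\sigma\beta_1=\mu_0$, that value is $(\sigma N-\beta_1E)^2$, which forces $\sigma N=\beta_1E$. Then $V/M^2=4\eta\beta_1EM+O(M^2)$, and $V/M^2$ is a perfect square when $\eta=0$. This proves \eqref{eq:crit}.

\step{Type III} The claim about $T$ is \eqref{eq:time}. Here $0<M_c<E$, and $q(M_c)>0$ because $q(M)=AM^2+2BM(E-M)+\mu_2(E-M)^2$. Any $N>M_c$, together with $\Ham=h(M_c)$, therefore gives $V(M_c)<0$ and a finite-time cascade. Late points of this cascade have $\dot M<0$ and $V<0$ on $[M_c,M]$. These conditions on the data are open, and they imply a finite-time cascade.

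\step{Spectra and norms} Along a cascade, $E_n/|c|^2=nF_nx^{n-1}\to e_n$, and the stated forms of $e_n$ were found in Proposition~\ref{prop:F} and its proof. For Types I and II we have $M\to0$, and H\"older's inequality gives
\[
(H^s)^2\ge E^{2s}M^{1-2s}\longrightarrow\infty\qquad(s>1/2),
\]
while $(H^{1/2})^2=N+E$ is conserved. For Type III, $|c|^2\to E/F'(x_c)\in(0,\infty)$. By monotone convergence, $H^s\to\infty$ exactly when $\sum n^{2s-5/2}$ diverges, that is, for $s\ge3/4$.
\end{proof}

\section{Freedom in the couplings}\label{sec:count}

It remains to count the couplings, which we do essentially as in \cite{BCEI}. At a level $n+m=\ell\ge1$, the index symmetries say that the couplings form a symmetric matrix indexed by the unordered pairs $\{k,\ell-k\}$, $0\le k\le d=\lfloor\ell/2\rfloor$. Condition \eqref{eq:zero} prescribes the row $k=0$. Condition \eqref{eq:rows} is one equation for each of the other $d$ rows, and it is solved by the diagonal entry of that row:
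\[
(2-\delta_{nm})\,S_{nmnm}=R_{nm}F_nF_m-\sum_{\substack{1\le k<n+m\\ k\ne n,m}}S_{nmk(n+m-k)} .
\]
So $2d+1$ of the $(d+1)(d+2)/2$ entries are determined, and the rest are arbitrary. Summing over $\ell\le L$, the determined fraction is $O(L^2/L^3)=O(1/L)$.

The free entries may be drawn from any distribution or stochastic process. The substitution in Proposition~\ref{prop:man} holds at each time and for each realization, and \eqref{eq:bcp} contains only the seven constants. Phase locking is immediate from \eqref{eq:man}. This proves Part 1 and completes the proof of Theorem~\ref{thm}.\qed

\section{Explicit examples}\label{sec:ex}

\noindent{\bf A known cascade:} The model of \cite{Biasi} has $(\mu_2,\mu_1,\mu_0)=(0,\frac12,1)$, $(\beta_2,\beta_1,\beta_0)=(0,1,-1)$ and $S_{0000}=1$. The data $b=c=1$, $p=0$ give $N=2$, $E=1$, $\Ham=4$ and $h=4+2M(1-M)$. Equation \eqref{eq:V} becomes $\dot M^2=8M(1-M)$. Hence $M=\cos^2(\sqrt2\,t)$, and we recover the blow-up time $T=\pi/(2\sqrt2)$ found there.

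\medskip
\noindent{\bf The borderline motions:} Fix $M_*\in[\frac12,1)$ and take the Type III system with
\[
(\mu_2,\mu_1,\mu_0)=(1,0,0),\qquad(\beta_2,\beta_1,\beta_0)=(0,\,2-2M_*,\,2),\qquad S_{0000}=0 .
\]
For $N=E=1$ and $\Ham=2-M_*^2$, we have $M_c=\frac12$, $q=1$, and $\Ham-h=2(1-M)-(M-M_*)^2$. Therefore
\[
V(M)=-(M-M_*)^2\big[4(1-M)-(M-M_*)^2\big].
\]
Proposition~\ref{prop:V} gives a solution starting slightly above $M_*$ with $\dot M<0$. It decreases to the double zero $M_*$ in infinite time. For $M_*>\frac12$ it is a separatrix, and is not stationary, periodic or a cascade. For $M_*=\frac12$ it is a Type III cascade with $T=\infty$.

\section{Discussion}\label{sec:disc}

\noindent{\bf Source of the simplification:} Identity \eqref{eq:Y} expresses the size of the term that feeds the lowest mode through $M$ and $E$ alone. The generating function therefore drops out of the equation of motion. It is needed only to locate the threshold $M_c$ and to describe the spectrum there. The square root in the Type III potential of \cite{BCEI} comes from inverting $F=f(M/E)$ near the critical point of $f$, and it disappears when $M$ is used as the coordinate.

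\medskip
\noindent{\bf Scope:} Like the result it reproves, Theorem~\ref{thm} concerns solutions on the invariant manifold. It makes no well-posedness claim away from the manifold, where the free couplings are subject to no growth condition. The closed formulas for special sequences $F_n$ in \cite{BCEI} are not needed for the theorem and have not been rederived. The phase locking from random initial data observed numerically in that work is not addressed by our argument.

\end{document}
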